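\documentclass{amsart}

\usepackage{amsmath,amssymb,amsthm,enumerate}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}

\newcommand{\dfn}{\textbf}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\F}{\mathbb F}
\newcommand{\Sph}{\mathbb S}
\newcommand{\Aff}{\mathbb A}
\newcommand{\cA}{\mathcal A}
\newcommand{\cC}{\mathcal C}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cO}{\mathcal O}
\newcommand{\cP}{\mathcal P}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cU}{\mathcal U}
\newcommand{\ra}{\rightarrow}
\newcommand{\tens}{\otimes}
\newcommand{\he}{\simeq}
\DeclareMathOperator{\CAlg}{CAlg}
\DeclareMathOperator{\Mod}{Mod}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\Fun}{Fun}
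\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\map}{map}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\TAQ}{TAQ}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\pic}{pic}
\DeclareMathOperator{\gl}{gl}
\DeclareMathOperator{\sh}{sh}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator*{\colim}{colim}

\begin{document}

\title[Rigid algebras and topological equivalences]{Rigid commutative algebras and topological equivalences of $E_\infty$ dgas}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Two $E_\infty$ dgas over a commutative ring $k$ are topologically equivalent if their underlying commutative ring spectra are equivalent. We determine the sets of positive degrees in which homology must vanish for such an equivalence, linear on $H_0$, always to come from a quasi-isomorphism. The degrees to be avoided are exactly those in which $k$ has nonzero topological Andr\'e--Quillen cohomology.

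Over $\F_p$, Bay{\i}nd{\i}r proved that topologically equivalent $E_\infty$ dgas with $H_1=0$ are equivalent as $H_\infty$ algebras. We show that they need not be quasi-isomorphic. The first failure is in degree $4p-3$, and there are examples with finite homology which are not quasi-isomorphic even over $\Z$. The main tool is an ordinary commutative $k$-algebra which detects the differences between $k$-algebra structures on ring spectra.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

An $E_\infty$ dga over a commutative ring $k$ is the same thing, up to quasi-isomorphism, as a commutative ring spectrum equipped with a map from the Eilenberg--Mac\,Lane spectrum of $k$ \cite{RS}. A \dfn{topological equivalence} between two such dgas is an equivalence of commutative ring spectra which is not required to respect these maps. Every quasi-isomorphism gives a topological equivalence. The basic problem is to decide when the converse holds.

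Topological equivalences were introduced for associative dgas by Dugger and Shipley \cite{DS}, and for $E_\infty$ dgas by Bay{\i}nd{\i}r \cite{Bay}. Bay{\i}nd{\i}r showed that topologically equivalent $E_\infty$ dgas are quasi-isomorphic when $k=\Q$, and when $k$ is a quotient of $\Z$ and there is no homology in positive degrees \cite[Thms.~1.8, 1.3]{Bay}. Over $\F_p$ he found a pair which is not quasi-isomorphic, distinguished by a Dyer--Lashof operation on a class of degree one \cite[Ex.~5.1]{Bay}. He also proved that no example of this kind exists without such a class: if $H_1=0$, then topologically equivalent $E_\infty$ dgas over $\F_p$ are equivalent as $H_\infty$ algebras \cite[Thm.~1.6]{Bay}. This leaves the question of whether they are actually quasi-isomorphic, which to our knowledge has remained open.

We show that the answer is no. More generally, we answer the corresponding question for every set of positive degrees and over every ground ring.

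It is not hard to produce two different $k$-algebra structures on a ring spectrum. The difficulty is that an automorphism of the ring spectrum may carry one to the other, and when $H_1=0$ the Dyer--Lashof operations cannot be used to rule this out. We get around this by tensoring with an ordinary commutative algebra which is so rigid that no such automorphism exists. Most of the paper is spent constructing that algebra.

\subsection{The results in detail}

Let $D$ be a set of positive integers. We say that a dga $X$ is \dfn{supported in $D$} if $H_nX=0$ for every positive integer $n\notin D$. Nothing is assumed in degrees $\leq 0$. Write $\TAQ^*(k;N)$ for the topological Andr\'e--Quillen cohomology of $k$ over the sphere spectrum, with coefficients in an ordinary $k$-module $N$.

\begin{thm}\label{th:main}
For a commutative ring $k$ and a set $D$ of positive integers, the following are equivalent.
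\begin{enumerate}[(a)]
\item $\TAQ^n(k;N)=0$ for all $n\in D$ and all $k$-modules $N$.
\item If $X$ and $Y$ are $E_\infty$ $k$-dgas supported in $D$, then every topological equivalence $X\ra Y$ which is $k$-linear on $H_0$ is homotopic to a quasi-isomorphism.
\item If $X$ and $Y$ are connective $E_\infty$ $k$-dgas supported in $D$, and there is a topological equivalence $X\ra Y$ which is $k$-linear on $H_0$, then $X$ and $Y$ are quasi-isomorphic.
\end{enumerate}
In fact there is a commutative $k$-algebra $R$, free as a $k$-module, with the following property. Whenever $n\geq 1$ and $\TAQ^n(k;N)\neq 0$, the formal dga $R\oplus\Sigma^n(R\tens_kN)$ is topologically equivalent, $k$-linearly on homology, to an $E_\infty$ $k$-dga which is not formal.
\end{thm}

For $k=\F_p$ the groups in (a) are known. By a computation of Basterra and Mandell, $\TAQ_*(\F_p;\F_p)$ has a basis indexed by the sequences of integers $(a_1,\dots,a_r)$, $r\geq 0$, such that
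\[
a_i\equiv 0,1 \pmod{2p-2},\qquad a_1\geq 4(p-1),\qquad a_{i+1}\geq pa_i .
\]
Such a sequence has degree $1+a_1+\dots+a_r$. See \cite[Sections 1 and 4]{Bar}, and also \cite{BM} and, for $p=2$, \cite{Laz}. Let $D_p$ be the set of these degrees. It is infinite, and its two smallest elements are $1$ and $4p-3$. For instance, $D_2=\{1,5,6,7,\dots\}$.

\begin{cor}\label{co:Fp}
Topological equivalence implies quasi-isomorphism for $E_\infty$ $\F_p$-dgas supported in $D$ if and only if $D\cap D_p=\emptyset$. In particular the implication holds when $H_1=0$ and $H_n=0$ for all $n\geq 4p-3$, and this bound cannot be raised.
\end{cor}

The algebra $R$ in Theorem~\ref{th:main} is very large. Over $\F_p$, however, one can find examples whose total homology is finite, and these can be taken highly connected.

\begin{thm}\label{th:examples}
Let $p$ be a prime and $n\in D_p$. In each of the following cases there exist topologically equivalent $E_\infty$ $\F_p$-dgas $X$ and $Y$, with finite total homology, which are not quasi-isomorphic and have the stated properties.
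\begin{enumerate}[(a)]
\item $X$ is formal, and the homology is concentrated in degrees $0$ and $n$.
\item $H_0=\F_p$, and $H_i=0$ for all other $i<n$.
\item $H_0=\F_p$, and $H_i=0$ for all other $i<4p-3$. Moreover, $X$ and $Y$ are not quasi-isomorphic even as $E_\infty$ dgas over $\Z$.
\end{enumerate}
\end{thm}

When $n>1$ these examples cannot be told apart by Dyer--Lashof operations, by Bay{\i}nd{\i}r's theorem. Massey products do not separate them either, because of the following consequence of the Hopkins--Mahowald theorem.

\begin{prop}\label{pr:assoc}
Topologically equivalent $E_\infty$ $\F_p$-dgas with $H_1=0$ are quasi-isomorphic as associative $\F_p$-dgas.
\end{prop}

We also record two consequences for other ground rings. The first answers the $E_\infty$ version of Dugger and Shipley's question about torsion-free homology \cite[Question 1]{DS}.

\begin{cor}\label{co:rings}
\mbox{}
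\begin{enumerate}[(a)]
\item There are topologically equivalent $E_\infty$ dgas over $\Z$, with free abelian homology concentrated in degrees $0$ and $3$, which are not quasi-isomorphic.
\item The conditions of Theorem~\ref{th:main} hold for the set of all positive integers if and only if $k$ is a $\Q$-algebra whose cotangent complex over $\Q$ is a projective module in degree $0$.
\end{enumerate}
\end{cor}

The positive statements above are short deductions from known results. The negative ones all come from the next theorem, or from its finite form in Proposition~\ref{pr:finite}. If $f\colon k\ra B$ and $B\ra E$ are maps of commutative ring spectra, we write $(E,f)$ for the resulting $k$-algebra.

\begin{thm}\label{th:rigid}
For every commutative ring $k$ there is a commutative $k$-algebra $R$, free as a $k$-module, with the following property. Let $B$ be a connective commutative ring spectrum with finitely many nonzero homotopy groups, and let $f,g\colon k\ra B$ induce the same isomorphism on $\pi_0$. Form $R\tens_kB$ using $f$. Then for any map of commutative rings $K\ra k$, the algebras $(R\tens_kB,f)$ and $(R\tens_kB,g)$ are equivalent over $K$ if and only if $f|_K$ and $g|_K$ are homotopic.
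\end{thm}

The proof has two independent halves. First we show that a map $A\ra A\tens_kB$ which is \emph{natural} in the commutative algebra $A$, and is the obvious map on $\pi_0$, must be the obvious map. Then we pack a whole category of algebras into one ring $R$, in such a way that a single map $R\ra R\tens_kB$ unpacks into a natural one.

\begin{remark}
Several of the ideas used here have precedents. Putting two algebra structures on one ring spectrum by means of the two units of a smash product goes back to \cite{DS} and \cite{Bay}. The weight argument in Section~\ref{se:natural} isolates the linear part of the stable cohomology of the additive group, which was computed in full by Breen \cite{Br}; rigidity results of a related kind appear in \cite{Mo}. Gerstenhaber and Schack encoded diagrams of associative algebras in a single noncommutative algebra \cite{GS}. Our commutative encoding is a mixture of the Rees and Stanley--Reisner constructions, and its use of closed subsets of large codimension follows the approximation of classifying spaces in \cite{To}.
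\end{remark}

\subsection{Organization of the paper}

Section~\ref{se:structures} proves the positive results and sets up the coefficients used later. The two halves of the main argument occupy Sections~\ref{se:natural} and~\ref{se:diagrams}. They are combined in Section~\ref{se:rigid}, where Theorems~\ref{th:main} and~\ref{th:rigid} and the two corollaries are proved. Sections~\ref{se:connected} and~\ref{se:integers} supply the examples in Theorem~\ref{th:examples}(b) and (c). Appendix~\ref{se:subdivide} contains a lemma on subdivisions of categories.

\subsection{Notation and conventions}

We work with $\infty$-categories, as in \cite{HA}. The $\infty$-category of commutative ring spectra is $\CAlg$. An ordinary ring is identified with its Eilenberg--Mac\,Lane spectrum, and an $E_\infty$ $k$-dga with an object of $\CAlg_k=\CAlg_{k/}$. Thus homology becomes homotopy, and `quasi-isomorphism' means equivalence in $\CAlg_k$. Mapping spaces are denoted $\Map$ and mapping spectra $\map$. A spectrum is \dfn{$m$-truncated} if its homotopy vanishes above degree $m$.

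\section{Algebra structures on ring spectra}\label{se:structures}

We begin with the cases in which a ring spectrum has only one $k$-algebra structure. Afterwards we introduce a completed form of the functor $V\mapsto V\tens_kB$.

\subsection{Uniqueness of structure maps}

Let $L_k$ be the cotangent complex of $k$ over $\Sph$. It is a connective $k$-module, and
\[
\TAQ^n(k;N)=\pi_0\Map_k(L_k,\Sigma^nN)
\]
is the set of homotopy classes of sections of $k\oplus\Sigma^nN\ra k$ in $\CAlg$; see \cite{Ba} or \cite[Section 7.3]{HA}. The space $\Map_{\CAlg}(k,k)$ is discrete. Hence distinct classes give maps $k\ra k\oplus\Sigma^nN$ which are not homotopic in $\CAlg$.

\begin{prop}\label{pr:unique}
Assume condition (a) of Theorem~\ref{th:main}, and let $E\in\CAlg$ be supported in $D$. Then any two maps $f,g\colon k\ra E$ which agree on $\pi_0$ are homotopic.
\end{prop}

\begin{proof}
Since $k$ is connective we may replace $E$ by its connective cover. For $n\geq 1$ the map $\tau_{\leq n}E\ra\tau_{\leq n-1}E$ is a square-zero extension by $\Sigma^n\pi_nE$ \cite[7.4.1.28]{HA}. So every nonempty fiber of
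\[
\Map_{\CAlg}(k,\tau_{\leq n}E)\ra\Map_{\CAlg}(k,\tau_{\leq n-1}E)
\]
has the form $\Map_k(L_k,\Sigma^n\pi_nE)$, and is connected by hypothesis. A homotopy from $f$ to $g$ at stage $n-1$ therefore lifts to one at stage $n$. Starting at stage $0$ we get a compatible sequence of homotopies, and hence a homotopy in the limit.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{pr:assoc}]
We must compare $(E,f)$ and $(E,g)$ for two maps $f,g\colon\F_p\ra E$ in $\CAlg$, where $\pi_1E=0$. The Hopkins--Mahowald theorem says that $\F_p$ is the free $E_2$-ring with $p=0$ \cite[Thm.~4.18]{MNN}. So the space of $E_2$-maps $\F_p\ra E$ is the space of paths from $p$ to $0$ in $\Omega^\infty E$. This space is connected, and thus $f$ and $g$ are homotopic as $E_2$-maps.

An $E_2$-map $\F_p\ra E$ induces a monoidal functor $\Mod_{\F_p}\ra\Mod_E$. The underlying associative $\F_p$-algebra of $E$ is the image of the unit under the lax monoidal right adjoint. It therefore depends only on the homotopy class of the $E_2$-map.
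\end{proof}

\subsection{Coefficients}\label{se:coeff}

By a \dfn{graded algebra} we mean an ordinary commutative $k$-algebra $V=\bigoplus_{w\geq 0}V_w$ in which every $V_w$ is a free $k$-module. We call $w$ the \dfn{weight}; as a spectrum, $V$ is concentrated in degree $0$. We say that $V$ is \dfn{connected} if $V_0=k$. An ungraded algebra which is free over $k$ is regarded as having weight $0$.

Fix a connective, $m$-truncated $B\in\CAlg_k$ and an ultrafilter $\cU$ on some set. For a spectrum or abelian group $E$, let $E^\cU=\colim_{I\in\cU}\prod_IE$ be the ultrapower. It commutes with taking homotopy groups. For a graded algebra $V$, put
\[
\Phi(V)=\lim_d\,\bigl((V/V_{>d})\tens_kB\bigr)^{\cU}\ \in\ \CAlg_B .
\]
This is a functor of $V$, and
\begin{equation}\label{eq:Phi}
\pi_i\Phi(V)=\prod_w(V_w\tens_k\pi_iB)^{\cU}.
\end{equation}
In particular $\Phi(V)$ is connective and $m$-truncated. There are natural maps $V\ra V\tens_kB\ra\Phi(V)$, whose composite we call $\eta$.

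\begin{defn}
A map $s\colon V\ra\Phi(V)$ in $\CAlg$ is \dfn{admissible} if it agrees with $\eta$ on $\pi_0$. It is not required to be $k$-linear.
\end{defn}

The completion and the ultrafilter are needed only to produce finite examples. On a first reading one may think of $\Phi(V)$ as $V\tens_kB$.

\section{Natural maps of commutative algebras}\label{se:natural}

Let $\cC$ be the category of $k$-algebras of the form $k[x_1,\dots,x_a,t_1^{\pm1},\dots,t_b^{\pm1}]$, with all $k$-algebra homomorphisms between them. Define functors $\cO,\cO_B\colon\cC\ra\CAlg$ by $\cO(A)=A$ and $\cO_B(A)=\Phi(A)$. The aim of this section is the following result.

\begin{thm}\label{th:natural}
Every morphism $s\colon\cO\ra\cO_B$ in $\Fun(\cC,\CAlg)$ with admissible components is homotopic to $\eta$.
\end{thm}

We will show first that $s$ is forced on the units of $\cO$, and then that its restriction to the units determines it.

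\subsection{Linear functors}

Give $\cF=\Fun(\cC,\Sp)$ the objectwise smash product, so that its commutative algebras are the functors $\cC\ra\CAlg$. For $A\in\cC$ write $h^A=\Hom_\cC(A,-)$. The objects $\Sigma^\infty_+h^A$ generate $\cF$, and
\[
\map(\Sigma^\infty_+h^A,M)\he M(A),\qquad h^A\times h^{A'}=h^{A\tens A'}.
\]
Let $G=h^{k[t^{\pm1}]}$, so that $G(A)=A^\times$, and let $T=\Sigma^\infty_+G$. This is a commutative algebra in $\cF$, and the inclusion of the units gives an algebra map $T\ra\cO$.

A discrete $\cO$-module $M$ will be called \dfn{linear} if $M(A)=\Psi(A)$ for some additive functor $\Psi$ from free $k$-modules to abelian groups. Here $a\in A$ is to act by applying $\Psi$ to multiplication by $a$. By \eqref{eq:Phi}, each $\pi_i\cO_B$ is linear.

\begin{lemma}\label{le:weights}
Let $M$ be linear, with associated functor $\Psi$.
\begin{enumerate}[(a)]
\item For every $b\geq 0$ one has $\map(\Sigma^\infty B(G^b),M)\he 0$, where $B(G^b)$ is the objectwise classifying space.
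\item Give $A\in\cC$ a $\Z$-grading in which the variables are homogeneous, and let $G$ act on $h^A$ accordingly. Then $\map_T(\Sigma^\infty_+h^A,M)\he\Psi(A_1)$, naturally for graded homomorphisms.
\end{enumerate}
\end{lemma}

\begin{proof}
For (b), use the bar resolution of the $T$-module $\Sigma^\infty_+h^A$. It shows that the mapping spectrum is computed by applying $\Psi$ to the complex of free $k$-modules $C^q=A[t_1^{\pm1},\dots,t_q^{\pm1}]$. Writing elements as functions $c(t_1,\dots,t_q,z)$, where $z$ is a point of $h^A$, the differential is
\begin{align*}
(\delta c)(t_1,\dots,t_{q+1},z)={}&t_1\,c(t_2,\dots,t_{q+1},z)
+\sum_{i=1}^q(-1)^ic(\dots,t_it_{i+1},\dots,z)\\
&+(-1)^{q+1}c(t_1,\dots,t_q,t_{q+1}z).
\end{align*}
Let $H\colon C^q\ra C^{q-1}$ take the coefficient of the first power of $t_1$ and renumber the remaining variables. Then $H\delta+\delta H$ is the identity on $C^q$ for $q>0$. On $C^0=A$ it is the identity minus the projection onto $A_1$. So the inclusion $A_1\ra C^*$ is a chain homotopy equivalence, and it remains one after applying $\Psi$.

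For (a), the spectrum $\map(\Sigma^\infty_+B(G^b),M)$ is computed by applying $\Psi$ to the cobar complex $k[\Z^b]^{\tens q}$ with trivial coefficients. Taking the constant term in the first tensor factor contracts this complex onto $k$ in degree $0$. This copy of $k$ is the contribution of the basepoint.
\end{proof}

\begin{lemma}\label{le:units}
Any two algebra maps $T\ra\cO_B$ which agree on $\pi_0$ are homotopic.
\end{lemma}

\begin{proof}
Let $HG\in\cF$ be the Eilenberg--Mac\,Lane object of $G$. Algebra maps $T\ra\cO_B$ are the same as maps $HG\ra\gl_1\cO_B$. The fiber of $\gl_1\cO_B\ra\gl_1\pi_0\cO_B$ has a finite Postnikov filtration with layers $\Sigma^i\pi_i\cO_B$, $i\geq 1$. It is therefore enough to show that $\map(HG,M)\he 0$ for linear $M$.

We have $HG\he\colim_{j\geq 1}\Sigma^{-j}\Sigma^\infty K(G,j)$. Model $K(G,j-1)$ by the tensor product of $G$ with a finite simplicial $(j-1)$-sphere. Taking classifying spaces levelwise exhibits $K(G,j)$ as the realization of a pointed simplicial object whose terms have the form $B(G^b)$. Now apply Lemma~\ref{le:weights}(a).
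\end{proof}

\begin{lemma}\label{le:local}
If $M$ is linear, then $\map_T(\cO,M)\ra\map_T(T,M)$ is an equivalence.
\end{lemma}

\begin{proof}
Call a map of $T$-modules an $M$-equivalence if $\map_T(-,M)$ inverts it. Such maps are closed under colimits and shifts. Let $\Aff=h^{k[x]}$ be the underlying set of $\cO$, pointed by $0$, with $G$ acting by multiplication. For a finite pointed set $Y$, let $\Aff[Y]$ be the underlying set of the reduced free $\cO$-module on $Y$. It is corepresented by a polynomial ring on generators of degree $1$.

By Lemma~\ref{le:weights}(b) we have $\map_T(\Sigma^\infty_+{*},M)\he 0$, and $\map_T(\Sigma^\infty\Aff[Y],M)$ is obtained by applying $\Psi$ to the module of linear forms in these generators. Likewise $\map_T(T,M)=\Psi(k\cdot t)$. It follows that the maps
\[
T=\Sigma^\infty_+G\ra\Sigma^\infty\Aff
\qquad\text{and}\qquad
\Sigma^\infty(Y\wedge\Aff)\ra\Sigma^\infty\Aff[Y]
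\]
are $M$-equivalences. The second is natural in $Y$. Apply it levelwise to a finite simplicial $j$-sphere and realize. We find that $\Sigma^\infty\Aff\ra\Sigma^{-j}\Sigma^\infty K(\cO,j)$ is an $M$-equivalence. Passing to the colimit over $j$, so is $\Sigma^\infty\Aff\ra\cO$. The composite $T\ra\Sigma^\infty\Aff\ra\cO$ is the unit map.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:natural}]
Let $C$ be the cofiber of $T\ra\cO$. Call a $T$-module $M$ local if $\map_T(C\tens\Sigma^\infty_+h^A,M)\he 0$ for all $A\in\cC$. The objects $C\tens\Sigma^\infty_+h^A$ generate a localizing tensor ideal. So the corresponding localization of $T$-modules is symmetric monoidal \cite[2.2.1.9]{HA}, and it inverts $T\ra\cO$.

If $M$ is linear then so is $M(A\tens_k-)$. Hence
\[
\map_T(C\tens\Sigma^\infty_+h^A,M)\he\map_T\bigl(C,M(A\tens_k-)\bigr)\he 0
\]
by Lemma~\ref{le:local}, and $M$ is local. Regard $\cO_B$ as a $T$-algebra through $\eta$. It has a finite Postnikov filtration whose layers are shifts of linear modules, so it is local too. Consequently
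\[
\Map_{\CAlg_T}(\cO,\cO_B)\he\Map_{\CAlg_T}(T,\cO_B)\he *.
\]
By Lemma~\ref{le:units}, the restrictions of $s$ and $\eta$ to $T$ are homotopic. A choice of homotopy makes $s$ a point of this contractible space, and so $s\he\eta$.
\end{proof}

\section{Encoding a diagram in a ring}\label{se:diagrams}

Consider a simplicial complex with vertex set $J$, possibly infinite. Let $\cP$ be its poset of faces, including the empty face. Let $\sigma\mapsto A_\sigma$ be a functor from $\cP$ to commutative $k$-algebras which are free as modules, with $A_\emptyset=k$. In this section we build one algebra from which the whole diagram can be recovered, in the following sense.

\begin{prop}\label{pr:encode}
For each $m\geq 0$ there is a connected graded algebra $R$ with the following property. Let $B$ and $\cU$ be as in Section~\ref{se:coeff}, with $B$ being $m$-truncated, and let $s\colon R\ra\Phi(R)$ be admissible. Then there is a morphism $\bar s_\sigma\colon A_\sigma\ra\Phi(A_\sigma)$ in $\Fun(\cP,\CAlg)$, with admissible components, such that $\bar s_\emptyset$ is the composite
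\[
k\ra R\xrightarrow{\ s\ }\Phi(R)\ra\Phi(k).
\]
\end{prop}

\subsection{The construction}

Put $\ell=m+2$, and take variables $t_{j,i}$ of weight $1$ for $j\in J$ and $1\leq i\leq\ell$. If $\mu$ is a monomial in these variables, let $\supp\mu\subseteq J$ be the set of first indices which occur in it. Extend $A$ to all finite subsets of $J$ by assigning the zero ring to those which are not faces. For $\sigma\in\cP$ define
\[
R_\sigma=\bigoplus_\mu A_{\sigma\cup\supp\mu}\cdot\mu .
\]
The product of $a\mu$ and $a'\mu'$ is $(aa')\mu\mu'$, where $aa'$ is computed in $A_{\sigma\cup\supp\mu\mu'}$. This makes $R_\sigma$ a graded algebra, functorially in $\sigma$. Its weight zero part is $A_\sigma$, so there are natural maps $A_\sigma\ra R_\sigma\ra A_\sigma$ whose composite is the identity. We set $R=R_\emptyset$.

Two properties of these rings will be used.
\begin{enumerate}[(R1)]
\item Let $u=\prod_{j\in\sigma}t_{j,i_j}$, for any choice of indices $i_j$. Then $u$ annihilates the kernel and cokernel of $R\ra R_\sigma$.
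\item If $j\in\sigma$, then $R_\sigma$ is a polynomial ring in $t_{j,1},\dots,t_{j,\ell}$ over the subring formed by the terms not involving these variables.
\end{enumerate}
For (R1), note that $a\mu\mapsto a(u\mu)$ defines a map $R_\sigma\ra R$, and that both of its composites with $R\ra R_\sigma$ are multiplication by $u$. Property (R2) holds because $\sigma\cup\supp\mu$ does not depend on the exponents of the $t_{j,i}$ when $j\in\sigma$.

\subsection{Extending maps}

Fix an admissible map $s$. Through $s$, the diagram $\tau\mapsto\Phi(R_\tau)$ becomes a diagram of $R$-algebras.

\begin{lemma}\label{le:extend}
For faces $\sigma\subseteq\tau$, the space $\Map_{\CAlg_R}(R_\sigma,\Phi(R_\tau))$ is contractible.
\end{lemma}

\begin{proof}
For $j\in J$, let $\Gamma_j\in\CAlg_R$ be the derived ring of functions on the open subset of $\operatorname{Spec}R$ where some $t_{j,i}$ is invertible. It is an idempotent $R$-algebra. For an $R$-module $M$, the module $\Gamma_j\tens_RM$ is the \v Cech construction on $t_{j,1},\dots,t_{j,\ell}$, a finite limit of localizations of $M$. In particular $\Gamma_j\tens_R(-)$ preserves $q$-truncated modules, for every $q$. Let $\Gamma_\sigma$ be the tensor product over $R$ of the $\Gamma_j$ with $j\in\sigma$. By (R1), the map $\Gamma_\sigma\ra\Gamma_\sigma\tens_RR_\sigma$ is an equivalence.

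Write $E=\Phi(R_\tau)$. We claim that $E$ is the connective cover of $\Gamma_\sigma\tens_RE$. Let $j\in\sigma$ and $e\geq 1$. Since $j\in\tau$, property (R2) shows that the Koszul complex of $R_\tau$ on $t_{j,1}^e,\dots,t_{j,\ell}^e$ is chain homotopy equivalent to its zeroth homology, as a complex of graded $k$-modules. As $s$ is admissible, the Koszul complex of the $R$-module $\pi_iE$ is obtained from this one by applying the additive functor \eqref{eq:Phi}. So it too has homology only in degree zero.

Equivalently, the Koszul cohomology of $\pi_iE$ vanishes in degrees below $\ell$. Taking the colimit over $e$, the local cohomology of $\pi_iE$ with respect to $t_{j,1},\dots,t_{j,\ell}$ vanishes in degrees below $\ell$. That is, the fiber of $\pi_iE\ra\Gamma_j\tens_R\pi_iE$ is $(-\ell)$-truncated. Since $E$ is connective and $m$-truncated, the fiber of $E\ra\Gamma_j\tens_RE$ is $(m-\ell)$-truncated, and $m-\ell=-2$.

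The map $E\ra\Gamma_\sigma\tens_RE$ is a finite composite of maps obtained from these by tensoring with further $\Gamma_{j'}$. Its fiber is therefore $(-2)$-truncated as well, and the claim follows. Finally, because $R$ and $R_\sigma$ are connective,
\[
\Map_{\CAlg_R}(R_\sigma,E)\he\Map_{\CAlg_R}(R_\sigma,\Gamma_\sigma\tens_RE)
\he\Map_{\CAlg_{\Gamma_\sigma}}(\Gamma_\sigma\tens_RR_\sigma,\Gamma_\sigma\tens_RE).
\]
The last space is contractible, since its source is the initial $\Gamma_\sigma$-algebra.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{pr:encode}]
The space of morphisms from $\sigma\mapsto R_\sigma$ to $\sigma\mapsto\Phi(R_\sigma)$ in $\Fun(\cP,\CAlg_R)$ is the limit, over the twisted arrow category of $\cP$, of the spaces in Lemma~\ref{le:extend} \cite[Prop.~5.1]{GHN}. It is therefore contractible. So there is a natural map $s_\sigma\colon R_\sigma\ra\Phi(R_\sigma)$ with $s_\emptyset=s$.

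To see that $s_\sigma$ is admissible, let $u=\prod_{j\in\sigma}t_{j,1}$ and $a\in R_\sigma$. Both $u$ and $ua$ lie in the image of $R$, on which $s_\sigma$ agrees with $\eta$. Hence $u\cdot(s_\sigma(a)-\eta(a))=0$ in $\pi_0\Phi(R_\sigma)$. By (R2), multiplication by $u$ on $R_\sigma$ is a split injection of graded $k$-modules. It is thus injective on $\pi_0\Phi(R_\sigma)$, and $s_\sigma(a)=\eta(a)$.

Now let $\bar s_\sigma$ be the composite $A_\sigma\ra R_\sigma\xrightarrow{s_\sigma}\Phi(R_\sigma)\ra\Phi(A_\sigma)$.
\end{proof}

\section{Rigid algebras}\label{se:rigid}

We can now put the two previous sections together. After doing so we derive the results of the introduction, except for the connected examples.

\begin{thm}\label{th:technical}
There is a connected graded algebra $R$ such that, for all $B$ and $\cU$ as in Section~\ref{se:coeff} and every admissible $s\colon R\ra\Phi(R)$, the composite
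\[
k\ra R\xrightarrow{\ s\ }\Phi(R)\ra\Phi(k)=B^\cU
\]
is homotopic to $\eta$.
\end{thm}

\begin{proof}
Apply Lemma~\ref{le:subdivide} to the category $\cC$ of Section~\ref{se:natural}. We obtain a simplicial complex and a functor $A\colon\cP^\circ\ra\cC$ on its poset of nonempty faces. Restriction along $A$ is a fully faithful functor $\Fun(\cC,\CAlg)\ra\Fun(\cP^\circ,\CAlg)$, and every object of $\cC$ is in the image of $A$. Extend $A$ to $\cP$ by $A_\emptyset=k$. Let $R^{(m)}$ be the algebra given by Proposition~\ref{pr:encode}.

Suppose that $B$ is $m$-truncated and $s\colon R^{(m)}\ra\Phi(R^{(m)})$ is admissible. The restriction of $\bar s$ to $\cP^\circ$ comes from a morphism $\cO\ra\cO_B$ with admissible components. By Theorem~\ref{th:natural}, $\bar s_\sigma\he\eta$ for every nonempty $\sigma$. Choose such a $\sigma$ with $A_\sigma=k$. Naturality along $\emptyset\subseteq\sigma$ gives $\bar s_\emptyset\he\bar s_\sigma\he\eta$. So $R^{(m)}$ has the required property for $m$-truncated $B$.

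Finally, let $R$ be the tensor product over $k$ of all the $R^{(m)}$. Each $R^{(m)}$ is a graded retract of $R$. An admissible map for $R$ thus induces one for $R^{(m)}$, with the same composite $k\ra\Phi(k)$.
\end{proof}

Say that a connective $K$-algebra $Y$ \dfn{splits over $K$} if $Y\ra\pi_0Y$ has a section in $\CAlg_K$. This property is invariant under equivalences of $K$-algebras. If $B$, $f$ and $g$ are as in Theorem~\ref{th:rigid} and $V$ is a graded algebra, then $\pi_0(V\tens_kB)=V$, and $(V\tens_kB,f)$ splits by means of the map $V\ra V\tens_kB$. Here and below, tensor products with $B$ are formed using $f$.

\begin{proof}[Proof of Theorem~\ref{th:rigid}]
Take $R$ from Theorem~\ref{th:technical}. If $f|_K\he g|_K$, then the two algebras are clearly equivalent over $K$.

Conversely, if they are equivalent then $(R\tens_kB,g)$ splits over $K$. We show that this alone forces $f|_K\he g|_K$. Let $\cU$ be principal. Composing a section with $R\tens_kB\ra\Phi(R)$ gives an admissible map $s\colon R\ra(\Phi(R),g)$ of $K$-algebras. Consider
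\[
K\ra R\xrightarrow{\ s\ }\Phi(R)\ra\Phi(k)=B .
\]
This composite is homotopic to $g|_K$ because $s$ is $K$-linear. It is homotopic to $f|_K$ by Theorem~\ref{th:technical}.
\end{proof}

\subsection{Finite algebras}

\begin{prop}\label{pr:finite}
In the situation of Theorem~\ref{th:rigid}, suppose that $k=\F_p$, that $\pi_*B$ is finite, and that $f|_K$ and $g|_K$ are not homotopic. Then there is a finite-dimensional connected graded algebra $V$ such that $(V\tens_kB,g)$ does not split over $K$. In particular it is not equivalent over $K$ to $(V\tens_kB,f)$.
\end{prop}

\begin{proof}
Suppose there is no such $V$, and take $R$ from Theorem~\ref{th:technical}. Consider the directed set of pairs $i=(R_i,d_i)$, where $R_i\subseteq R$ is a finitely generated graded subalgebra and $d_i\geq 0$. Choose an ultrafilter $\cU$ on this set which contains $\{i'\mid i'\geq i\}$ for every $i$. Each $V_i=R_i/(R_i)_{>d_i}$ is connected and finite-dimensional, so by assumption there is a section $s_i\colon V_i\ra(V_i\tens_kB,g)$ over $K$. Passing to ultraproducts we obtain
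\[
R\ra\prod\nolimits_\cU V_i\xrightarrow{\ \prod s_i\ }\prod\nolimits_\cU(V_i\tens_kB)\ra\Phi(R).
\]
The first map sends $r$ to the family of its classes in the $V_i$, which is defined for $\cU$-almost all $i$. The last is a map of $B$-algebras. It is induced by the maps $V_i\ra R/R_{>d}$, which are defined when $d_i\geq d$ and are compatible as $d$ varies.

The composite is admissible, and it is $K$-linear when the target is given the structure $g$. As in the previous proof, Theorem~\ref{th:technical} shows that $f|_K$ and $g|_K$ become homotopic in $B^\cU$. But $B\ra B^\cU$ is an equivalence, because the homotopy groups of $B$ are finite. This is a contradiction.
\end{proof}

\subsection{Proofs of the main results}

\begin{proof}[Proof of Theorem~\ref{th:main}]
Assume (a), and let $\phi\colon X\ra Y$ be as in (b). The maps $k\ra X\ra Y$ and $k\ra Y$ agree on $\pi_0$, so they are homotopic by Proposition~\ref{pr:unique}. A homotopy makes $\phi$ an equivalence of $k$-algebras. Thus (a) implies (b), and (b) clearly implies (c).

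Now suppose $\TAQ^n(k;N)\neq 0$, with $n\geq 1$. Put $B=k\oplus\Sigma^nN$. Let $f$ be the trivial section, and let $g$ represent a nonzero class. Then $X=(R\tens_kB,f)$ is the formal dga $R\oplus\Sigma^n(R\tens_kN)$. The identity map is a topological equivalence from $X$ to $Y=(R\tens_kB,g)$, and it is $k$-linear on homology. By Theorem~\ref{th:rigid} with $K=k$, the dgas $X$ and $Y$ are not quasi-isomorphic. Since they have the same homology algebra, $Y$ is not formal. This proves the last assertion of the theorem, and also that (c) implies (a).
\end{proof}

\begin{proof}[Proof of Corollary~\ref{co:Fp} and Theorem~\ref{th:examples}(a)]
Every ring isomorphism between $\F_p$-algebras is $\F_p$-linear, and $\TAQ^n(\F_p;N)=\Hom(\pi_nL_{\F_p},N)$. So the corollary is a special case of Theorem~\ref{th:main}. For the examples, apply Proposition~\ref{pr:finite} to $B=\F_p\oplus\Sigma^n\F_p$, with $f$ and $g$ as in the preceding proof and $K=\F_p$.
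\end{proof}

\begin{proof}[Proof of Corollary~\ref{co:rings}]
The cofiber of $\Sph\ra\Z$ is $2$-connective with $\pi_2=\Z/2$. By \cite[7.4.3.1]{HA} the same is true of $L_\Z$. So $\TAQ^3(\Z;\Z)$ contains $\Ext(\Z/2,\Z)\neq 0$, and (a) follows from the last assertion of Theorem~\ref{th:main}.

For (b), the groups $\TAQ^n(k;N)$ vanish for all $n\geq 1$ and all $N$ exactly when $L_k$ is a projective module in degree $0$. If $k$ is a $\Q$-algebra then $L_k$ is its usual cotangent complex over $\Q$. It remains to see that the vanishing forces $k$ to be a $\Q$-algebra.

If it is not, there is a map $k\ra\kappa$ to a perfect field of some characteristic $p$. The spherical Witt vectors of $\kappa$ form a connective commutative ring spectrum $W$ with $\pi_iW=W(\kappa)\tens\pi_i\Sph$ \cite[Ex.~5.2.7]{Ell}. One reaches $\pi_0W$ from $\kappa$, and then $W$ from $\pi_0W$, by towers of square-zero extensions. The obstructions to lifting $k\ra\kappa$ through these towers lie in groups $\TAQ^n(k;N)$ with $n\geq 1$. So there is a map $k\ra W$, and $\pi_i\Sph\ra\pi_iW$ must vanish for $i>0$. This is false for $i=2p-3$.
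\end{proof}

\begin{remark}
A single commutative ring spectrum with $\pi_1=0$ can carry infinitely many inequivalent $\F_p$-algebra structures. Let $B=\F_p\oplus\bigoplus_n\Sigma^n\F_p$ be the trivial square-zero extension, where $n$ runs through the elements of $D_p$ greater than $1$. Let $g_n\colon\F_p\ra B$ come from a nonzero class in $\TAQ^n(\F_p;\F_p)$. By the proof of Theorem~\ref{th:rigid}, the $n$-truncation of $(R\tens B,g_n)$ does not split over $\F_p$. The $n$-truncation of $(R\tens B,g_{n'})$ does split when $n'>n$. So these algebras are pairwise inequivalent.
\end{remark}

\section{Connected examples}\label{se:connected}

The examples found so far have a large $H_0$. We now move the positive weights of $V$ into high degrees, so as to leave only $\F_p$ in degree zero. Throughout this section $k=\F_p$, and $K$ is either $\Z$ or $\F_p$.

\begin{prop}\label{pr:connected}
Let $B$, $f$ and $g$ be as in Proposition~\ref{pr:finite}, and let $n\geq 0$. There is a commutative $B$-algebra $E$ with $\pi_*E$ finite, such that $\pi_iB\ra\pi_iE$ is an isomorphism for $i\leq n$, and such that $(E,f)$ and $(E,g)$ are not equivalent over $K$.
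\end{prop}

\subsection{Shearing}

We recall a standard construction; see for example \cite[Section 3]{Ra}. For $E\in\CAlg$, let $\Gr(E)$ be the symmetric monoidal $\infty$-category of $\Z$-graded $E$-modules. Let $\pic(E)$ be the connective spectrum associated to the symmetric monoidal $\infty$-groupoid of shifts of $E$. A map of spectra $v\colon\Z\ra\pic(E)$ is a symmetric monoidal functor from the discrete group $\Z$. It determines a symmetric monoidal autoequivalence
\[
\sh_v\colon\Gr(E)\ra\Gr(E),\qquad (\sh_vM)_w=v(w)\tens_EM_w ,
\]
and homotopic maps give equivalent functors. Shearing commutes with extension of scalars along a map $E\ra E'$, if on $\Gr(E')$ one uses the image of $v$. Passing to right adjoints, it also commutes with restriction of scalars, as lax symmetric monoidal functors.

Chain complexes concentrated in even degrees give a map $u\colon\Z\ra\pic(\Z)$ with $u(w)=\Sigma^{2w}\Z$. We write $u_K$ for its image in $\pic(K)$, and $u_f$, $u_g$ for its images in $\pic(B)$ along $f$ and $g$.

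\begin{lemma}\label{le:pic}
There is an $e$ such that $p^eu_f\he p^eu_g$.
\end{lemma}

\begin{proof}
The truncation $B\ra k$ is a retraction of both $f$ and $g$. So $u_f-u_g$ lifts to the fiber of $\pic(B)\ra\pic(k)$. The homotopy groups of this fiber are the groups $\pi_iB$ with $i\geq 1$, shifted up by one. Finitely many are nonzero and each is killed by $p$. Hence the identity map of the fiber is killed by a power of $p$.
\end{proof}

\begin{lemma}\label{le:grading}
Let $d>0$, and let $W$ be a commutative algebra in $\Gr(K)$. Assume that $W_w=0$ for $w<0$, and that $\pi_iW_w=0$ unless $dw\leq i<d(w+1)$. Then $W$ is determined up to equivalence by the $K$-algebra $|W|=\bigoplus_wW_w$.
\end{lemma}

\begin{proof}
Consider decreasingly filtered $K$-modules $M^\bullet$. Those for which each $M^w$ is $dw$-connective form a subcategory which contains the unit and is closed under colimits and tensor products. The right adjoint to its inclusion applies $\tau_{\geq dw}$ in filtration $w$, and is lax symmetric monoidal. Applying it to a constant filtration, we attach to every commutative $K$-algebra $E$ a filtered commutative algebra $\tau_{\geq d\bullet}E$, functorially in $E$.

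The filtered commutative algebra $w\mapsto\bigoplus_{v\geq w}W_v$ lies in the subcategory and maps to the constant filtration on $|W|$. So it maps to $\tau_{\geq d\bullet}|W|$, and by the hypothesis on $W$ this map is an equivalence. Taking associated graded algebras shows that $W$ is the associated graded of $\tau_{\geq d\bullet}|W|$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{pr:connected}]
Take $V$ from Proposition~\ref{pr:finite}, and regard $V\tens_kB$ as a commutative algebra in $\Gr(B)$. Suppose that $B$ is $m$-truncated. Choose a multiple $c$ of $p^e$ such that $d=2c$ exceeds both $m$ and $n$. Put
\[
W=\sh_{cu_f}(V\tens_kB),\qquad E=|W|.
\]
Then $W_0=B$, and the homotopy of $W_w$ lies in degrees between $dw$ and $dw+m$. So $E$ has the stated homotopy groups.

Let $f^*$ and $g^*$ denote restriction of scalars from $B$ to $K$. By Lemma~\ref{le:pic} we also have $W\he\sh_{cu_g}(V\tens_kB)$. Therefore
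\[
f^*W\he\sh_{cu_K}f^*(V\tens_kB)
\qquad\text{and}\qquad
g^*W\he\sh_{cu_K}g^*(V\tens_kB).
\]
If $(E,f)$ and $(E,g)$ were equivalent over $K$, Lemma~\ref{le:grading} would give $f^*W\he g^*W$. Since $\sh_{cu_K}$ is an equivalence, $(V\tens_kB,f)$ and $(V\tens_kB,g)$ would then be equivalent over $K$. This contradicts the choice of $V$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:examples}(b)]
Apply Proposition~\ref{pr:connected} to $B=\F_p\oplus\Sigma^n\F_p$ and $K=\F_p$, with $f$ the trivial section and $g$ a nontrivial one.
\end{proof}

\section{Structures which differ over the integers}\label{se:integers}

To finish the proof of Theorem~\ref{th:examples} we need a ring spectrum with $\pi_1=0$ and two $\F_p$-algebra structures which remain different after restriction to $\Z$. We will take the universal example. Again $k=\F_p$.

\begin{prop}\label{pr:integers}
There is a connective $B\in\CAlg$, with $\pi_*B$ finite, $\pi_0B=k$ and $\pi_iB=0$ for $0<i<4p-3$, together with maps $f,g\colon k\ra B$ whose restrictions to $\Z$ are not homotopic.
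\end{prop}

\subsection{Dyer--Lashof operations}

We use the following facts from \cite[Chapters III and IX]{BMMS}; they are also summarized in \cite[Section 4]{Bay}. Write $P^s$ for the Dyer--Lashof operation $Q^s$ if $p$ is odd, and for $Q^{2s}$ if $p=2$. It raises degrees by $2s(p-1)$.
\begin{enumerate}[(i)]
\item The homotopy of the free commutative $k$-algebra $k\{x\}$ on one class is the free graded-commutative algebra on the allowable iterated operations on $x$. For $p=2$ this means a polynomial algebra. If $|y|=2$, then $P^1y=y^p$ and $P^2y$ is a polynomial generator of $\pi_*k\{y\}$.
\item Let $\cA=k\tens_\Sph k$, regarded as a $k$-algebra through the left unit. Its homotopy is the dual Steenrod algebra, whose generators of odd degree lie in degrees $2p^i-1$. By Steinberger's theorem, $\pi_*\cA$ is generated by $\pi_1\cA$ under products and Dyer--Lashof operations.
\end{enumerate}

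Let $F=k\{x\}$ with $|x|=1$, and map $F\ra\cA$ by sending $x$ to a generator of $\pi_1\cA$. By (ii) this map is surjective on homotopy. Below degree $4p-4$, both homotopy rings are free on generators of degrees $1$, $2p-2$ and $2p-1$ if $p$ is odd, and of degrees $1$ and $3$ if $p=2$. So the map is an isomorphism in this range.

Let $\Lambda=k\tens_\Z k$. Its homotopy is $k$ in degrees $0$ and $1$, and $\cA\ra\Lambda$ is an isomorphism in these degrees. We thus have maps of $k$-algebras
\[
F\ra\cA\ra\Lambda\ra k,
\]
all surjective on homotopy. For $E=\cA$, $\Lambda$ or $k$, put
\[
B_E=k\tens_FE,\qquad I_E=\ker(\pi_*F\ra\pi_*E).
\]
Notice that $I_\Lambda$ consists of all elements of degree at least $2$.

The pushout square defining $B_E$ induces a map from the fiber of $F\ra E$ to the fiber of $k\ra B_E$. On homotopy this is a \dfn{suspension map}
\[
\sigma\colon I_E\ra\pi_{*+1}B_E,
\]
natural in $E$. It comes from a map of $F$-modules in which $F$ acts on the target through $k$, so it annihilates $\pi_{>0}F\cdot I_E$. For $E=k$ it is the usual homology suspension, and $B_k=k\{y\}$ with $y=\sigma(x)$.

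The map $\sigma$ commutes with Dyer--Lashof operations up to sign. Indeed, an element $w\in I_E$ gives a map $k\{w\}\ra F$ whose composite to $E$ factors through $k$. By naturality the statement reduces to the homology suspension of the free algebra $k\{w\}$, where it is the usual stability of the operations.

\subsection{The example}

\begin{proof}[Proof of Proposition~\ref{pr:integers}]
Put $m=4p^2-2p$ and $B=\tau_{\leq m}B_\cA$. Let $f$ and $g$ be induced by the left and right units of $\cA$. The cofiber of $F\ra\cA$ is $(4p-3)$-connective, and hence so is the cofiber of $k\ra B_\cA$. This gives $\pi_0B=k$ and $\pi_iB=0$ for $0<i<4p-3$. In particular
\[
\pi_1B=\pi_2B=\pi_{2p}B=0 .
\]
The K\"unneth spectral sequence shows that each $\pi_iB$ is finite.

We first construct a nonzero class in $\pi_mB$. Let $w=P^1x\in\pi_{2p-1}F$. The element $P^{2p}w$ has degree $m-1=2p(2p-1)-1$. This number is odd and is not of the form $2p^i-1$, so the image of $P^{2p}w$ in $\pi_*\cA$ is decomposable. By surjectivity there is a decomposable $v\in\pi_{m-1}F$ such that $P^{2p}w-v\in I_\cA$. Define
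\[
b=\sigma(P^{2p}w-v)\in\pi_mB_\cA=\pi_mB .
\]
We have $w\in I_\Lambda$. Also $v\in\pi_{>0}F\cdot I_\Lambda$, since a product of degree $m-1\geq 3$ of two classes of positive degree has a factor of degree at least $2$. So the image of $b$ in $\pi_mB_\Lambda$ is
\begin{equation}\label{eq:b}
\pm P^{2p}z,\qquad\text{where } z=\sigma(w)\in\pi_{2p}B_\Lambda .
\end{equation}
By (i) and the Cartan formula, the further image of $b$ in $\pi_mk\{y\}$ is
\[
\pm P^{2p}P^1y=\pm P^{2p}(y^p)=\pm(P^2y)^p\neq 0 .
\]
Thus $b\neq 0$.

Now suppose that $f|_\Z\he g|_\Z$. Then the map $\cA\ra B$ factors, as a map of $k$-algebras, through the pushout $\Lambda=k\tens_\Z k$. Extending a $k$-algebra map $E\ra B$ over $B_E$ amounts to choosing a nullhomotopy of the image of $x$. Since $\pi_1B=\pi_2B=0$, such an extension exists and is unique up to homotopy. By existence for $E=\Lambda$ we get a $k$-algebra map $\rho\colon B_\Lambda\ra B$. By uniqueness for $E=\cA$, the composite $B_\cA\ra B_\Lambda\ra B$ is the truncation map. But then \eqref{eq:b} gives
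\[
b=\pm P^{2p}\rho(z)=0,
\]
because $\rho(z)\in\pi_{2p}B=0$. This contradiction completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:examples}(c)]
Apply Proposition~\ref{pr:connected}, with $K=\Z$ and $n=4p-3$, to the ring spectrum and maps of Proposition~\ref{pr:integers}. Take $X=(E,f)$ and $Y=(E,g)$.
\end{proof}

\appendix

\section{Subdividing a category}\label{se:subdivide}

It is well known that every small category is a localization of a poset; see for instance \cite{BK}. We need a version in which the poset consists of the faces of a simplicial complex. The proof below combines Segal's unraveling construction \cite{Se} with barycentric subdivision.

\begin{lemma}\label{le:subdivide}
Let $\cC$ be a small category. There is a simplicial complex, with poset of nonempty faces $\cP^\circ$, and a functor $A\colon\cP^\circ\ra\cC$ which is surjective on objects, such that
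\[
A^*\colon\Fun(\cC,\cE)\ra\Fun(\cP^\circ,\cE)
\]
is fully faithful for every cocomplete $\infty$-category $\cE$.
\end{lemma}

\begin{proof}
Restriction along a functor $\lambda\colon\cQ\ra\cC$ is fully faithful if and only if the counit $\lambda_!\lambda^*M\ra M$ is an equivalence for every $M$. This says that
\begin{equation}\label{eq:counit}
\colim_{(q,\ \lambda q\ra c)}M(\lambda q)\ra M(c)
\end{equation}
is an equivalence for all $c\in\cC$. We construct $A$ as a composite of two functors with this property.

Let $\cQ$ be the poset of pairs $(I,x)$, where $I$ is a nonempty finite set of natural numbers and $x\colon I\ra\cC$ is a functor on the ordered set $I$. The order on $\cQ$ is given by restriction. Define $\lambda(I,x)=x(\max I)$; this functor is surjective on objects. The colimit in \eqref{eq:counit} is indexed by the poset of triples $(I,x,u)$ with $u\colon x(\max I)\ra c$.

Let $S_n'$ consist of the triples with $\max I=n$, $x(n)=c$ and $u=\mathrm{id}$. Let $S_n$ consist of these together with all triples having $\max I<n$. The inclusion $S_n'\subseteq S_n$ has a left adjoint, which extends $x$ to $I\cup\{n\}$ using $u$. So this inclusion is cofinal. On $S_n'$ the diagram is constant with value $M(c)$, and $S_n'$ has a least element. Hence the colimit over $S_n$ maps to $M(c)$ by an equivalence. The indexing poset is the increasing union of the $S_n$, so \eqref{eq:counit} is an equivalence.

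Now take the order complex of $\cQ$. Its nonempty faces are the nonempty finite chains in $\cQ$, and $\max\colon\cP^\circ\ra\cQ$ is a surjective functor. For $q\in\cQ$, the colimit \eqref{eq:counit} for this functor is indexed by the chains with maximum at most $q$. Those containing $q$ form a cofinal subposet, since $\sigma\mapsto\sigma\cup\{q\}$ is left adjoint to its inclusion. On this subposet the diagram is constant with value $M(q)$, and there is a least element $\{q\}$. So the counit is again an equivalence, and we may take $A=\lambda\circ\max$.
\end{proof}

\begin{thebibliography}{BMMS}

\bibitem[Bar]{Bar} C. Barlasov, \emph{On topological Andr\'e--Quillen homology of Eilenberg--MacLane spectra}, preprint, 2026, arXiv:2603.18932.

\bibitem[BK]{BK} C. Barwick and D. M. Kan, \emph{Relative categories: another model for the homotopy theory of homotopy theories}, Indag. Math. \textbf{23} (2012), 42--68.

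\bibitem[Bas]{Ba} M. Basterra, \emph{Andr\'e--Quillen cohomology of commutative $S$-algebras}, J. Pure Appl. Algebra \textbf{144} (1999), 111--143.

\bibitem[Bay]{Bay} H. \"O. Bay{\i}nd{\i}r, \emph{Topological equivalences of E-infinity differential graded algebras}, Algebr. Geom. Topol. \textbf{18} (2018), 1115--1146, arXiv:1706.08554.

\bibitem[BM]{BM} L. Brantner and A. Mathew, \emph{Deformation theory and partition Lie algebras}, arXiv:1904.07352.

\bibitem[Br]{Br} L. Breen, \emph{Extensions du groupe additif}, Publ. Math. Inst. Hautes \'Etudes Sci. \textbf{48} (1978), 39--125.

\bibitem[BMMS]{BMMS} R. R. Bruner, J. P. May, J. E. McClure and M. Steinberger, \emph{$H_\infty$ ring spectra and their applications}, Lecture Notes in Math. \textbf{1176}, Springer, 1986.

\bibitem[DS]{DS} D. Dugger and B. Shipley, \emph{Topological equivalences for differential graded algebras}, Adv. Math. \textbf{212} (2007), 37--61.

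\bibitem[GHN]{GHN} D. Gepner, R. Haugseng and T. Nikolaus, \emph{Lax colimits and free fibrations in $\infty$-categories}, Doc. Math. \textbf{22} (2017), 1225--1266.

\bibitem[GS]{GS} M. Gerstenhaber and S. D. Schack, \emph{On the deformation of algebra morphisms and diagrams}, Trans. Amer. Math. Soc. \textbf{279} (1983), 1--50.

\bibitem[Laz]{Laz} A. Lazarev, \emph{Cohomology theories for highly structured ring spectra}, in: Structured ring spectra, London Math. Soc. Lecture Note Ser. \textbf{315}, Cambridge University Press, 2004, 201--231.

\bibitem[L1]{HA} J. Lurie, \emph{Higher algebra}, 2017.

\bibitem[L2]{Ell} J. Lurie, \emph{Elliptic cohomology II: Orientations}, 2018.

\bibitem[MNN]{MNN} A. Mathew, N. Naumann and J. Noel, \emph{On a nilpotence conjecture of J. P. May}, J. Topol. \textbf{8} (2015), 917--932.

\bibitem[Mo]{Mo} S. Mondal, \emph{$\mathbb G_a^{\mathrm{perf}}$-modules and de Rham cohomology}, arXiv:2101.03146.

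\bibitem[Ra]{Ra} A. Raksit, \emph{Hochschild homology and the derived de Rham complex revisited}, arXiv:2007.02576.

\bibitem[RS]{RS} B. Richter and B. Shipley, \emph{An algebraic model for commutative $H\Z$-algebras}, Algebr. Geom. Topol. \textbf{17} (2017), 2013--2038.

\bibitem[Se]{Se} G. Segal, \emph{Classifying spaces and spectral sequences}, Publ. Math. Inst. Hautes \'Etudes Sci. \textbf{34} (1968), 105--112.

\bibitem[To]{To} B. Totaro, \emph{The Chow ring of a classifying space}, in: Algebraic $K$-theory (Seattle, 1997), Proc. Sympos. Pure Math. \textbf{67}, Amer. Math. Soc., 1999, 249--281.

\end{thebibliography}

\end{document}
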